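\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand*{\abs}[1]{\lvert #1\rvert}
\newcommand*{\norm}[1]{\lVert #1\rVert}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\Q}{\mathbb{Q}}
\newcommand*{\E}{\mathbb{E}}
\newcommand*{\HH}{\mathbf{H}}
\newcommand*{\II}{\mathbf{I}}
\newcommand*{\eps}{\varepsilon}

\title{The asymptotically sharp exponent for\\ symmetric linear equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $k\geq 3$ and $L\geq 2$, and let $a_1,\dotsc,a_k$ be non-zero integers of
absolute value at most~$L$. We show that a subset of $[1,N]$ in which
$a_1x_1+\dotsb+a_kx_k=a_1x_{k+1}+\dotsb+a_kx_{2k}$ cannot be solved in distinct
integers has size $O(N^{1/(2+\gamma)})$, where
$\gamma=(1-o(1))\log(k-1)/\log L$ as $k+L\to\infty$. This sharpens a theorem of
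Bukh, and shows that a construction of Ruzsa is asymptotically optimal
whatever the relative sizes of $k$ and~$L$.
\end{abstract}

\section*{Introduction}
How many integers from $[1,N]$ can one choose without creating a solution to a
given linear equation? Ruzsa \cite{ruzsa} studied this question for general
equations, and in particular for the symmetric equations
\begin{equation}\label{theeq}
a_1x_1+\dotsb+a_kx_k=a_1x_{k+1}+\dotsb+a_kx_{2k}
\end{equation}
with non-zero integer coefficients, the simplest of which is the Sidon
equation. Call a set \emph{solution-free} if no $2k$ distinct elements of it
satisfy \eqref{theeq}, and let $R(N)$ be the maximum size of a solution-free
subset of $[1,N]$. It is convenient to measure the growth of $R(N)$ by the
number $\gamma(a)$ defined by
\begin{equation*}
\limsup_{N\to\infty}\frac{\log R(N)}{\log N}=\frac{1}{2+\gamma(a)}.
\end{equation*}
For integers $k\geq 3$ and $L\geq 2$ let $\gamma(k,L)$ be the minimum of
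$\gamma(a)$ over all equations \eqref{theeq} with $0<\abs{a_i}\leq L$.

Ruzsa proved that $R(N)=O(N^{1/2})$, so that $\gamma(a)\geq 0$. In the other
direction, he considered the coefficients $(1,L,\dotsc,L)$ and the integers all
of whose digits in base $(k-1)L^2$ are less than~$L$. For these integers
equation \eqref{theeq} holds in each digit separately, and reduction modulo $L$
forces $x_1=x_{k+1}$. Therefore
\begin{equation}\label{example}
\gamma(k,L)\leq\frac{\log(k-1)}{\log L}.
\end{equation}
Answering a question of Ruzsa, Bukh \cite{bukh} showed that $\gamma(a)>0$ for
$k\geq 3$. Combined with his inequality for sums of dilates \cite{dilates}, his
argument gives
\begin{equation}\label{bukhbound}
R(N)=O\bigl(N^{\frac12-\frac{1}{c(k)\log\norm{a}_1}}\bigr),
\end{equation}
with an unspecified constant $c(k)$ that comes from a hypergraph version of the
Balog--Szemer\'edi--Gowers theorem. Later work has extended the bound
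$O(N^{1/2})$ to all equations of genus at least two \cite{ghim}, supplied new
constructions \cite{kosciuszko}, and found more generic solutions in the case
of equal coefficients \cite{fy}. To our knowledge \eqref{bukhbound} has
remained the best general estimate.

We prove that \eqref{example} is an asymptotic equality in the whole range of
the parameters.

\begin{theorem}\label{mainthm}
For every $\eps>0$, all but finitely many pairs of integers $k\geq 3$,
$L\geq 2$ satisfy
\begin{equation*}
(1-\eps)\frac{\log(k-1)}{\log L}<\gamma(k,L)\leq\frac{\log(k-1)}{\log L}.
\end{equation*}
\end{theorem}

Bukh's theorem takes care of the finitely many exceptions, so there is an
absolute constant $c>0$ such that $\gamma(k,L)\geq c\log(k-1)/\log L$ for all
$k$ and~$L$. For fixed $k$ we obtain an explicit error term, and need only a
weaker assumption on the coefficients. Put
$\eps_L=\log\log\log L/\log\log L$.

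\begin{theorem}\label{fixedk}
Let $k\geq 3$, and let $L$ be sufficiently large in terms of~$k$. Suppose that
for every $i$ there is a $j\neq i$ such that $\abs{a_i/a_j}$ is a ratio of two
positive integers not exceeding~$L$. Then
\begin{equation*}
\gamma(a)\geq\bigl(1-O_k(\eps_L)\bigr)\frac{\log(k-1)}{\log L}.
\end{equation*}
\end{theorem}

Thus the optimal value of $c(k)$ in \eqref{bukhbound} is $(4+o(1))/\log(k-1)$
as $\norm{a}_1\to\infty$.

Here is why one should expect the constant $\log(k-1)$. Let $A\subset[1,N]$ be
a solution-free set of size $M$, and write $t\cdot A=\{tx:x\in A\}$. Call a sum
$B+B'$ \emph{direct} if $\abs{B+B'}=\abs{B}\abs{B'}$. Pretend that every
element of $D=a_1\cdot A+\dotsb+a_{k-1}\cdot A$ has many disjoint
representations. Then $a_k\cdot A+D$ is direct, so $N$ is at least of order
$M\abs{D}$. Pretend also that $A$ resembles a $d$-dimensional box. Then
$M^2=\abs{a_1\cdot A+a_k\cdot A}\leq(2L)^dM$, and so $d\geq\log M/\log 2L$. The
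Brunn--Minkowski inequality suggests that $\abs{D}\geq(k-1)^dM$, which is the
desired bound.

Our sets have doubling as large as a power of $M$, and we do not attempt to
find a box. Instead we measure the dimension by the growth in $q$ of the
entropy of $qX+X'$, for suitable independent random variables $X$ and~$X'$. The
main step is an inequality of Brunn--Minkowski type for this notion of
dimension. It applies to different summands, and it uses only weakly dependent
random elements of them. The latter feature allows us to ignore the elements of
$D$ that have few representations.

\section*{Proof}
We begin with two standard results on sumsets and with the notation for
entropy. A series of entropy lemmas then leads to lemma~\ref{lembm}, which is
our substitute for the Brunn--Minkowski inequality. From it we deduce first
theorem~\ref{fixedk} and then theorem~\ref{mainthm}. In the next lemmas all
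sets are finite and non-empty, and $jD$ denotes the $j$-fold sumset of~$D$.

\begin{lemma}[Pl\"unnecke--Ruzsa inequality for different summands
\cite{ruzsabook}]\label{lemplunnecke}
For $B,B_1,\dotsc,B_h\subset\Z$ we have
$\abs{B_1+\dotsb+B_h}\leq\abs{B}\prod_{i=1}^h\bigl(\abs{B+B_i}/\abs{B}\bigr)$.
\end{lemma}

\begin{lemma}[Balog--Szemer\'edi--Gowers theorem \cite{taovu},
theorem~2.29]\label{lembsg}
For every $c>0$ there is a $c'>0$ with the following property. Let
$B_1,B_2\subset\Z$ and $G\subset B_1\times B_2$. If
$\abs{G}\geq c\abs{B_1}\abs{B_2}$ and $x+y$ takes at most
$K\sqrt{\abs{B_1}\abs{B_2}}$ values for $(x,y)\in G$, then there are
$B_i'\subset B_i$ with $\abs{B_i'}\geq c'\abs{B_i}$ and
$\abs{B_1'+B_2'}\leq K^3\sqrt{\abs{B_1}\abs{B_2}}/c'$.
\end{lemma}

It will be important that $c'$ does not depend on~$K$.

All random variables below take finitely many values in some $\Q^m$. We write
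$\HH$ for Shannon entropy and $\II$ for mutual information, using natural
logarithms. For independent $X$ and $W$ put
\begin{equation*}
J(X,W)=\HH(X+W)-\HH(W)=\II(X;X+W).
\end{equation*}
We regard $J$ as a function of two distributions, so it is always evaluated on
independent copies of its arguments. Note that $J(uX,uW)=J(X,W)$ for rational
$u\neq 0$. Given $X$, put $\rho(u)=J(uX,X)$. The next lemma belongs to the
standard calculus of entropy (cf.\ \cite{tao}).

\begin{lemma}\label{lembasic}
If $X,Y,W,W'$ are independent and $u,v,b$ are positive integers, then
\begin{align}
J(X,W+W')&\leq J(X,W),\label{mono}\\
J(X,W)&\leq J(X,Y)+J(Y,W),\label{triangle}\\
J((u+v)X,W+W')&\leq J(uX,W)+J(vX,W'),\label{split}\\
\rho(b)&\leq 2b\rho(1).\label{crude}
\end{align}
\end{lemma}
\begin{proof}
Inequality \eqref{mono} is the data processing inequality. It gives
\begin{equation*}
\HH(X+W)\leq\HH(X+Y+W)\leq\HH(Y+W)+J(X,Y),
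\end{equation*}
which is \eqref{triangle}. The left side of \eqref{split} is at most
\begin{equation*}
\II(X;uX+W,vX+W')=\HH(uX+W,vX+W')-\HH(W)-\HH(W'),
\end{equation*}
and \eqref{split} follows by subadditivity. Finally, if $X',X''$ are
independent copies of $X$, then by \eqref{split}
\begin{equation*}
\HH((b+1)X+X')\leq\HH((b+1)X+X'+X'')\leq\HH(X'+X'')+\rho(b)+\rho(1).
\end{equation*}
Hence $\rho(b+1)\leq\rho(b)+2\rho(1)$, which implies \eqref{crude}.
\end{proof}

We next show that a single value $\rho(q)$ controls all rational dilates. The
use of digit expansions for sums of dilates goes back to \cite{dilates}. We
group the digits by their value, as in Yao's method for computing powers
\cite{yao}. A related regrouping was used by Bush and Zhao \cite{bushzhao}.

\begin{lemma}\label{lemdigits}
If $q\geq 2$, $r\geq 0$ and $1\leq u,v<q^{r+1}$ are integers, then
\begin{equation*}
\rho(u/v)\leq r\rho(q)+2(r+1+q^2)\rho(1).
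\end{equation*}
\end{lemma}
\begin{proof}
Let $X,X',X_0,\dotsc,X_r$ be independent and identically distributed, and let
$V=\sum_{j=0}^rq^jX_j$. By \eqref{mono}, adding $q^jX_j$ to the preceding terms
raises the entropy by at most $J(q^jX,q^{j-1}X)=\rho(q)$. So
$\HH(V)\leq\HH(X)+r\rho(q)$.

For $1\leq b<q$ let $Q_b$ be the set of positions in which $u$ has the digit
$b$ in base~$q$. Put $u_b=\sum_{j\in Q_b}q^j$ and $V_b=\sum_{j\in Q_b}q^jX_j$.
If $Q_b$ is non-empty, then \eqref{triangle}, \eqref{split} and \eqref{crude}
give
\begin{equation*}
J(bu_bX,V_b)\leq\rho(b)+J(u_bX,V_b)\leq(2b+\abs{Q_b})\rho(1).
\end{equation*}
Since $u=\sum_bbu_b$, it follows from \eqref{split} and \eqref{mono} that
$J(uX,V)\leq(q^2+r+1)\rho(1)$. The same bound holds for~$v$. To finish, note
that by \eqref{mono}
\begin{equation*}
\HH(X)+\rho(u/v)\leq\HH(uX+vX'+V)\leq\HH(V)+J(uX,V)+J(vX,V).\qedhere
\end{equation*}
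\end{proof}

Now fix $n\geq 2$ and $\eta\geq 0$. For jointly distributed $Y_1,\dotsc,Y_n$
define
\begin{align*}
T(Y_1,\dotsc,Y_n)&=\sum_i\HH(Y_i)-\HH(Y_1,\dotsc,Y_n),\\
\Phi(Y_1,\dotsc,Y_n)&=\HH\Bigl(\sum_iY_i\Bigr)-\frac1n\sum_i\HH(Y_i)
-\eta\,T(Y_1,\dotsc,Y_n).
\end{align*}
Let $\beta(Y_1,\dotsc,Y_n)$ be the maximum of $\Phi$ over all couplings of
$Y_1,\dotsc,Y_n$, that is, over all joint distributions with the given
marginals. The independent coupling shows that $\beta\geq 0$. The maximum over
couplings is a known entropic counterpart of the size of a sumset (see
\cite{launair}), and the term $\eta T$ is a penalty for dependence.

The first of the next two lemmas produces a good coupling of equal
distributions. It uses conditionally independent trials, in the spirit of
\cite{katztao,tao}. The second compares different distributions with equal
ones. It is modelled on the multidistance chain rule of Gowers, Green, Manners
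and Tao \cite{ggmt}.

\begin{lemma}\label{lemcoupling}
Let $S$ and $W$ be independent. There is a coupling $S_1,\dotsc,S_n$ of $n$
copies of $S$ such that
\begin{align*}
\HH(S_1+\dotsb+S_n)-\HH(S)&\geq J(nS,W)-J(S,W),\\
T(S_1,\dotsc,S_n)&\leq\sum_{j=1}^{n-1}J(jS,W).
\end{align*}
\end{lemma}
\begin{proof}
We construct pairs $(S_j,W_j)$, each distributed as $(S,W)$, and write
$Z_j=jS_j+W_j$. Start with $(S_1,W_1)=(S,W)$. Given the first $j$ pairs, sample
$(S_{j+1},W_{j+1})$ afresh from the distribution of $(S,W)$ conditioned on
$jS+W$ taking the value $Z_j$. Then $Z_{j+1}=Z_j+S_{j+1}$, and so
$Z_n=W_1+\Sigma$, where $\Sigma=S_1+\dotsb+S_n$. Therefore
\begin{equation*}
\HH(Z_n)+\HH(W_1\mid Z_n)=\HH(W_1,\Sigma)\leq\HH(W)+\HH(\Sigma).
\end{equation*}
Since $W_1$ and $Z_n$ are conditionally independent given $Z_1$,
\begin{equation*}
\HH(W_1\mid Z_n)\geq\HH(W_1\mid Z_1)=\HH(W)+\HH(S)-\HH(Z_1).
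\end{equation*}
Together these give $\HH(\Sigma)-\HH(S)\geq\HH(Z_n)-\HH(Z_1)$, which is the
first claim. Also $S_{j+1}$ is conditionally independent of $(S_1,\dotsc,S_j)$
given $Z_j=jS_{j+1}+W_{j+1}$. Hence
\begin{equation*}
T(S_1,\dotsc,S_n)=\sum_{j=1}^{n-1}\II(S_{j+1};S_1,\dotsc,S_j)
\leq\sum_{j=1}^{n-1}\II(S_{j+1};Z_j)=\sum_{j=1}^{n-1}J(jS,W).\qedhere
\end{equation*}
\end{proof}

\begin{lemma}\label{lemfibres}
Let $D\subset\Z$, let $Y_1,\dotsc,Y_n$ take values in $D^m$, and let $S$ be the
sum of independent copies of them. There is a random $n$-tuple
$(F_1,\dotsc,F_n)$ of distributions on $D^{m(n-1)}$ such that
$\E\,\HH(F_i)=\sum_j\HH(Y_j)-\HH(S)$ for every $i$, and
\begin{equation*}
n\beta(Y_1,\dotsc,Y_n)\geq\beta(S,\dotsc,S)+\E\,\beta(F_1,\dotsc,F_n).
\end{equation*}
\end{lemma}
\begin{proof}
We build a random $n\times n$ array. Its $i$-th row
$R_i=(Y_{i,1},\dotsc,Y_{i,n})$ is to have independent entries, with $Y_{i,j}$
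distributed as $Y_{i+j}$, where indices are taken modulo~$n$. Every row sum
$S_i$ is then distributed as~$S$.

First sample $S_1,\dotsc,S_n$ from a coupling that attains $\beta(S,\dotsc,S)$.
Let $F_i$ be the conditional distribution of the first $n-1$ entries of the
$i$-th row, given that the row sum is~$S_i$. Sample these entries from a
coupling that attains $\beta(F_1,\dotsc,F_n)$. The last column is now
determined, and every row has the required distribution. Writing $F_i$ also for
the sampled entries, we have by the chain rule
\begin{align*}
\HH(R_i)&=\HH(S_i)+\E\,\HH(F_i),\\
\HH(R_1,\dotsc,R_n)&=\HH(S_1,\dotsc,S_n)+\E\,\HH(F_1,\dotsc,F_n),\\
\HH(R_1+\dotsb+R_n)&\geq\HH(S_1+\dotsb+S_n)+\E\,\HH(F_1+\dotsb+F_n).
\end{align*}
The first line gives the formula for $\E\,\HH(F_i)$. The three lines together
give
\begin{equation*}
\Phi(R_1,\dotsc,R_n)\geq\beta(S,\dotsc,S)+\E\,\beta(F_1,\dotsc,F_n).
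\end{equation*}
On the other hand, $\HH(R_i)=\sum_j\HH(Y_{i,j})$, whereas $\HH(\sum_iR_i)$ and
$\HH(R_1,\dotsc,R_n)$ are subadditive over the columns. Hence
\begin{equation*}
\Phi(R_1,\dotsc,R_n)\leq\sum_j\Phi(Y_{1,j},\dotsc,Y_{n,j}).
\end{equation*}
Each column is a coupling of $Y_1,\dotsc,Y_n$ in some order, so the last sum is
at most $n\beta(Y_1,\dotsc,Y_n)$.
\end{proof}

\begin{lemma}\label{lembm}
For every $n\geq 2$ there is a constant $C_n$ such that the following holds for
all $L$ sufficiently large in terms of $n$, with $\eta=(\log L)^{-1/2}$. Let
$B_1,\dotsc,B_n\subset\Z$ and $D=B_1+\dotsb+B_n$ satisfy
$\abs{(n+1)D}\leq e^\kappa\abs{B_i}$ for all~$i$. Let $U_i$ be uniform
on~$B_i$. Suppose that $B\subset B_1$, that $\lambda$ is a ratio of two
positive integers not exceeding $L$, and that the sum $\lambda\cdot B+B_1$ is
direct. Then
\begin{equation*}
\log\abs{B}\leq\frac{\log L}{\log n}
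\bigl(\beta(U_1,\dotsc,U_n)+C_n\eps_L\kappa\bigr).
\end{equation*}
\end{lemma}
\begin{proof}
After translating the sets we may assume that $0\in B_i$, and hence
$B_i\subset D$, for all~$i$. Let $X$ be uniform on $D$, let $\rho(u)=J(uX,X)$,
and let $X^m$ be uniform on~$D^m$. Note that $\rho(1)\leq\kappa$. Let $q=n^s$
be the largest power of $n$ not exceeding $(\log L)^{1/3}$, and put
\begin{equation*}
\Lambda=\log\abs{(n+1)D},\qquad\theta=1-\frac1n,\qquad
\Delta=\frac{\rho(q)}{s}-3\eta nq\kappa.
\end{equation*}
Define the \emph{deficit} of an $n$-tuple $Y_1,\dotsc,Y_n$ of distributions on
$D^m$ to be $d=m\Lambda-\frac1n\sum_i\HH(Y_i)$. It is non-negative. We claim
that for every integer $t\geq 0$, every $m\geq 1$ and every such tuple
\begin{equation}\label{claim}
\beta(Y_1,\dotsc,Y_n)\geq(1-\theta^t)m\Delta-\frac{2t}{ns}\,d.
\end{equation}

Let $S$ be the sum of independent copies of $Y_1,\dotsc,Y_n$. We first estimate
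$\beta(S,\dotsc,S)$. Both $\HH(S)$ and $\HH(X^m)$ are at least
$\max_i\HH(Y_i)\geq m\Lambda-d$, while $\HH(S+X^m)\leq m\Lambda$. Thus
\begin{equation*}
J(X^m,S)\leq d,\qquad J(S,X^m)\leq\min(d,m\kappa).
\end{equation*}
By \eqref{triangle} and \eqref{crude} it follows that
\begin{align*}
J(qS,X^m)&\geq J(qX^m,X^m)-J(qX^m,qS)\geq m\rho(q)-d,\\
J(bS,X^m)&\leq J(S,X^m)+m\rho(b)\leq 3qm\kappa\qquad\text{for }1\leq b\leq q.
\end{align*}
For $0\leq l<s$, lemma~\ref{lemcoupling} with $W=n^{-l}X^m$ therefore yields
\begin{equation*}
\beta(S,\dotsc,S)\geq J(n^{l+1}S,X^m)-J(n^lS,X^m)-3\eta nqm\kappa.
\end{equation*}
When we average over $l$ the sum telescopes, and we obtain
\begin{equation}\label{equalcase}
\beta(S,\dotsc,S)\geq m\Delta-2d/s.
\end{equation}

We now prove \eqref{claim} by induction on $t$, for all $m$ at once. For $t=0$
it says that $\beta\geq 0$. Suppose it holds for $t$, and take
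$F_1,\dotsc,F_n$ from lemma~\ref{lemfibres}. Since $\HH(S)\leq m\Lambda$, we
have $\E\,\HH(F_i)\geq m(n-1)\Lambda-nd$. So the expected deficit of
$F_1,\dotsc,F_n$ is at most~$nd$. By \eqref{equalcase} and the induction
hypothesis,
\begin{align*}
n\beta(Y_1,\dotsc,Y_n)
&\geq m\Delta-\frac{2d}{s}+(1-\theta^t)m(n-1)\Delta-\frac{2t}{ns}\,nd\\
&=n(1-\theta^{t+1})m\Delta-\frac{2(t+1)}{s}\,d,
\end{align*}
which completes the induction.

Write $\beta=\beta(U_1,\dotsc,U_n)$. Both $\beta$ and the deficit of
$U_1,\dotsc,U_n$ are at most~$\kappa$. Apply \eqref{claim} to this tuple with
$t=\lceil n\log s\rceil$, so that $\theta^t\leq 1/s$. We get
$\Delta\leq\beta+O(\kappa\log s/s)$. Since
$s=\lfloor\log\log L/(3\log n)\rfloor$ and $\eta q\leq(\log L)^{-1/6}$, this
implies
\begin{equation*}
\rho(q)/s\leq\beta+O_n(\eps_L\kappa).
\end{equation*}
Now use lemma~\ref{lemdigits} with $r=\lfloor\log L/(s\log n)\rfloor$. As
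$r+1+q^2=O_n(\eps_L\log L)$, it gives
\begin{equation*}
\rho(\lambda)\leq\frac{\log L}{\log n}\bigl(\beta+O_n(\eps_L\kappa)\bigr).
\end{equation*}
Finally, let $U$ be uniform on~$B$. Since $\lambda\cdot B+B_1$ is direct,
\eqref{triangle} shows that
\begin{equation*}
\log\abs{B}=J(\lambda U,U_1)\leq J(U,X)+\rho(\lambda)+J(X,U_1)
\leq\rho(\lambda)+2\kappa.\qedhere
\end{equation*}
\end{proof}

We return to equation \eqref{theeq}. Interchanging $x_i$ and $x_{k+i}$ where
necessary, we make all the $a_i$ positive. Write $\gamma=\gamma(a)$. In both
theorems we may assume that
\begin{equation}\label{small}
0\leq\gamma\leq\frac{\log(k-1)}{\log L}.
\end{equation}
Take a sequence of solution-free sets $A\subset[1,N]$ with
$M=\abs{A}\to\infty$ and $N=M^{2+\gamma+o(1)}$. Until further notice $o(1)$
refers to this limit, with the equation fixed. The constants implied by $\ll$
and $\gg$ may depend on the equation.

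For a non-empty $I\subset\{1,\dotsc,k\}$, call an integer $w$
\emph{$I$-flexible} if for every set $F$ of at most $2k$ integers there is a
representation $w=\sum_{i\in I}a_ix_i$ with distinct $x_i\in A\setminus F$. So,
when we build a solution to \eqref{theeq} step by step, a flexible integer can
always be represented by elements that have not been used yet.

\begin{proof}[Proof of theorem~\ref{fixedk}]
Put $n=k-1$ and $\phi(x)=a_1x_1+\dotsb+a_kx_k$. For every value $w$ that $\phi$
takes on a $k$-tuple of distinct elements of $A$, fix one such tuple $y(w)$. As
$A$ is solution-free, every $k$-tuple $x$ of distinct elements of $A$ shares an
element with $y(\phi(x))$. Hence there are indices $i,j$ such that
$x_i=y_j(\phi(x))$ for $\gg M^k$ tuples~$x$. Renumber the variables so that
$i=k$, and so that $\lambda=a_k/a_1$ is a ratio of two positive integers not
exceeding~$L$.

Split these tuples into classes according to the value of~$x_k$. The images of
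different classes under $\phi$ are disjoint, and $\gg M$ classes have
$\gg M^n$ members each. One of them yields a set $G\subset A^n$ with
$\abs{G}\gg M^n$ on which $a_1x_1+\dotsb+a_nx_n$ takes
$\ll N/M=M^{1+\gamma+o(1)}$ values.

Let $A_1$ consist of the elements that are the first coordinate of at least
$\abs{G}/(2M)$ members of~$G$. Then $\abs{A_1}\gg M$. We treat $j=2,\dotsc,n$
in turn. There are $\gg M^n$ members of $G$ with $x_1\in A_1$. Fixing the other
coordinates suitably, we find $\gg M^2$ pairs $(x_1,x_j)\in A_1\times A$ on
which $a_1x_1+a_jx_j$ takes at most $M^{1+\gamma+o(1)}$ values. By
lemma~\ref{lembsg} we can shrink $A_1$ and choose $A_j\subset A$ so that both
have size $\gg M$ and
\begin{equation*}
\abs{a_1\cdot A_1+a_j\cdot A_j}\leq M^{1+3\gamma+o(1)}.
\end{equation*}
When this has been done for all $j$, put $B_j=a_j\cdot A_j$ for
$1\leq j\leq n$, and $D=B_1+\dotsb+B_n$. Lemma~\ref{lemplunnecke} with $B=B_2$
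gives $\abs{B_1+B_1}\leq M^{1+6\gamma+o(1)}$. With $B=B_1$ it then gives
\begin{equation}\label{doubling}
\abs{(n+1)D}\leq M^{1+3k^2\gamma+o(1)}.
\end{equation}

Let $P$ be the set of $\{1,\dotsc,n\}$-flexible integers. The sum
$a_k\cdot A+P$ is direct, since a relation $a_kx+w=a_kx'+w'$ with $x\neq x'$
and $w,w'\in P$ extends to a solution of \eqref{theeq} in distinct integers.
Hence $\abs{P}\leq M^{1+\gamma+o(1)}$.

Call a tuple in $A_1\times\dotsb\times A_n$ \emph{bad} if
$a_1x_1+\dotsb+a_nx_n\notin P$. If $w\notin P$, then some set of at most $2k$
integers meets all the representations of $w$ by distinct elements, so there
are $\ll M^{n-2}$ of these. There are $\ll M^{n-1}$ tuples with a repeated
entry. So the number of bad tuples is $\ll\abs{D}M^{n-2}+M^{n-1}$. By
\eqref{small} and \eqref{doubling} this is at most $M^{n-3/4+o(1)}$ if $L$ is
large.

In particular, for some choice of $x_2,\dotsc,x_n$ at most half of the elements
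$x_1\in A_1$ give a bad tuple. Remove these elements from $A_1$, and shrink
$B_1$ and $D$ accordingly. Now $P$ contains a translate of $B_1$, and therefore
$\lambda\cdot B_1+B_1=a_k\cdot A_1+B_1$ is direct. Moreover, \eqref{doubling}
still holds, and for large $M$ the proportion of bad tuples is at most
$M^{-1/2}$.

Consider any coupling $U_1,\dotsc,U_n$ of the uniform distributions on
$B_1,\dotsc,B_n$. Let $T=T(U_1,\dotsc,U_n)$, and let $p$ be the probability
that $\sum_iU_i\notin P$. Conditioning on whether this event occurs, we get
\begin{equation*}
\HH(U_1,\dotsc,U_n)\leq\log 2+\sum_i\log\abs{B_i}-\frac p2\log M,
\end{equation*}
that is, $p\log M\leq 2T+2\log 2$. The same conditioning gives
\begin{align*}
\HH\Bigl(\sum_iU_i\Bigr)&\leq\log 2+(1-p)\log\abs{P}+p\log\abs{D}\\
&\leq(1+\gamma+o(1))\log M+6k^2\gamma T.
\end{align*}
By \eqref{small} we have $6k^2\gamma\leq(\log L)^{-1/2}=\eta$ for large~$L$.
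Thus
\begin{equation*}
\beta(U_1,\dotsc,U_n)\leq(\gamma+o(1))\log M.
\end{equation*}
Apply lemma~\ref{lembm} with $B=B_1$ and $\kappa=(3k^2\gamma+o(1))\log M$.
Dividing by $\log M$ and passing to the limit, we arrive at
\begin{equation*}
1\leq\frac{\log L}{\log(k-1)}\,(1+3k^2C_{k-1}\eps_L)\,\gamma.\qedhere
\end{equation*}
\end{proof}

The error term above depends on $k$, so large $k$ needs a separate argument. In
that range we can afford to give up most of the variables, and in return we get
a direct sum involving a complete sumset.

\begin{lemma}\label{lemblocks}
Let $\ell>2+\gamma$ be an integer, and suppose that
$h=\lfloor(k-\ell)/\ell^2\rfloor\geq 1$. For large $M$ there are a set
$A'\subset A$ with $\abs{A'}\gg M$ and numbers
$b_0,\dotsc,b_h\in\{a_1,\dotsc,a_k\}$ such that the sum of the two sets
$b_0\cdot A'$ and $b_1\cdot A'+\dotsb+b_h\cdot A'$ is direct.
\end{lemma}
\begin{proof}
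Let $A'\subset A$ be any set of size $\gg M$, and let $Q$ be any set of $\ell$
indices. We claim that there is a non-empty $I\subset Q$ such that
$\sum_{i\in I}a_ix_i$ is $I$-flexible for a proportion at least $2^{-\ell-1}$
of the tuples in $(A')^I$.

Suppose not. Then at least a third of the tuples in $(A')^Q$ have distinct
entries and have no flexible subsum. Consider such a tuple, and let
$w=\sum_{i\in Q}a_ix_i$. As $w$ is not $Q$-flexible, one of the entries lies in
a set of at most $2k$ integers determined by~$w$. Specify this entry and its
position, subtract its contribution from $w$, and repeat with the remaining
indices. This shows that at most $(2k\ell)^\ell$ of our tuples share the
same~$w$. Hence $M^\ell\ll N$, contrary to $\ell>2+\gamma$.

Take the set $I$ given by the claim, which we call a \emph{block}, and an index
$j(I)\in I$. Fixing the other entries suitably, we find an integer $t_I$ such
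that $t_I+a_{j(I)}x$ is $I$-flexible for at least $2^{-\ell-1}\abs{A'}$
elements $x\in A'$. Replace $A'$ by the set of these elements.

Starting from $A'=A$, we repeat this step as long as at least $\ell$ indices
lie outside the blocks found so far. We end with a set $A'$ of size $\gg M$,
with at least $(k-\ell)/\ell\geq\ell h$ disjoint blocks, and with fewer than
$\ell$ leftover indices. For each block $I$, all of $t_I+a_{j(I)}\cdot A'$ is
$I$-flexible. Assign $h$ blocks to each leftover index $i$, using no block
twice. Let $D_i$ be the sum of the sets $a_{j(I)}\cdot A'$ over the blocks
assigned to~$i$.

It suffices to find a leftover index $i$ and a set $F$ of at most $2k$ integers
such that $a_i\cdot(A'\setminus F)+D_i$ is direct. Suppose there are none; this
includes the case that no index is left over. Then for the leftover indices $i$
we can successively choose $x_i,x_{k+i}\in A'$, all distinct, with
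$a_i(x_i-x_{k+i})\in D_i-D_i$. Consequently there are $z_I,z_I'\in A'$ such
that
\begin{equation*}
\sum_{i\text{ leftover}}a_ix_i+\sum_I(t_I+a_{j(I)}z_I)
=\sum_{i\text{ leftover}}a_ix_{k+i}+\sum_I(t_I+a_{j(I)}z_I'),
\end{equation*}
where we take $z_I=z_I'$ for the unassigned blocks. Every bracket is
$I$-flexible. Representing the brackets one after another by unused elements,
we get a solution to \eqref{theeq} in distinct elements of $A$, a
contradiction.
\end{proof}

\begin{proof}[Proof of theorem~\ref{mainthm}]
The upper bound is \eqref{example}. For the lower bound let $1\leq a_i\leq L$,
and suppose first that $k$ is large. By \eqref{small} we may apply
lemma~\ref{lemblocks} with $\ell=\lfloor\log_2k\rfloor+3$. For
$I\subset\{1,\dotsc,h\}$ put $D_I=\sum_{j\in I}b_j\cdot A'$, and let
$D_*=D_{\{1,\dotsc,h\}}$. We derive two estimates from the directness of
$b_0\cdot A'+D_*$.

The first is useful when $L$ is small. It says that
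\begin{equation}\label{smallL}
\gamma\geq\frac{\log h}{\log L}-4.
\end{equation}
Let $r=\lfloor\log h/\log L\rfloor-1$, which we may assume to be positive. Some
number $b$ occurs at least $h/L\geq L^r$ times among $b_1,\dotsc,b_h$. We claim
that the sums $\sum_{j=0}^{r-1}b^jx_j$ with $x_j\in A'$ are all different.
Indeed, suppose that two tuples $x\neq y$ have the same sum, and let $i$ be the
first index at which they differ. Then
\begin{equation*}
b_0(x_i-y_i)=\sum_{j>i}b_0b^{j-i-1}\cdot b(y_j-x_j).
\end{equation*}
The right side is a sum of at most $L^r$ elements of $b\cdot A'-b\cdot A'$, so
it lies in $D_*-D_*$. This contradicts directness. Hence $M^r\ll N$, so
$r\leq 2+\gamma$, and \eqref{smallL} follows.

The second estimate holds when $L$ exceeds an absolute constant. With
$t=\lfloor\log_2h\rfloor$, it says that
\begin{equation}\label{largeL}
\gamma\geq\frac{t\log 2}{(1+12C_2\eps_L)\log L}.
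\end{equation}
Bisect the interval $\{1,\dotsc,2^t\}$ repeatedly, down to singletons. Let $I$
be one of the resulting intervals, with halves $I_1$ and~$I_2$. Put
$B_1=D_{I_1}$, $B_2=D_{I_2}$ and
\begin{equation*}
\delta_I=\log\abs{D_I}-\tfrac12\log\abs{B_1}-\tfrac12\log\abs{B_2}.
\end{equation*}
Since $\abs{B_2}\leq\abs{D_I}$, we have
$\abs{B_1+B_2}\leq e^{2\delta_I}\abs{B_1}$. Lemma~\ref{lemplunnecke} gives
$\abs{B_1+B_1}\leq\abs{D_I}^2/\abs{B_2}=e^{2\delta_I}\abs{B_1}$, and then
$\abs{3D_I}\leq e^{12\delta_I}\abs{B_1}$. By symmetry the last bound also holds
with $B_2$ in place of~$B_1$.

Pick $j\in I_1$, let $B\subset B_1$ be a translate of $b_j\cdot A'$, and let
$\lambda=b_0/b_j$. The sum $\lambda\cdot B+B_1$ is direct, because $B_1$ lies
in a translate of~$D_*$. Clearly $\beta(U_1,U_2)\leq\delta_I$ for the uniform
distributions on $B_1$ and~$B_2$. So lemma~\ref{lembm} with $n=2$ yields
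\begin{equation*}
\delta_I\geq\frac{\log 2}{(1+12C_2\eps_L)\log L}\,\log\abs{A'}.
\end{equation*}
Thus the average of $\log\abs{D_I}$ over the intervals of a given length grows
by at least this amount each time the length doubles. For singletons the
average is $\log\abs{A'}$, and for the whole interval it is at most
$\log\abs{D_*}$. Since $\abs{A'}\abs{D_*}\ll N$, we obtain \eqref{largeL}.

Now let $\eps>0$. By the choice of $\ell$, both $\log h$ and $t\log 2$ are
asymptotic to $\log(k-1)$ as $k\to\infty$. By \eqref{largeL} there are $k_0$
and $L_0$ such that $\gamma>(1-\eps)\log(k-1)/\log L$ whenever $k\geq k_0$ and
$L\geq L_0$. By \eqref{smallL} there is a $k_1\geq k_0$ such that the same
holds whenever $k\geq k_1$ and $L<L_0$. For each $k<k_1$,
theorem~\ref{fixedk} leaves only finitely many values of~$L$.
\end{proof}

\section*{Conclusion}
We have determined $\gamma(k,L)$ asymptotically, but not exactly. The smallest
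base in which Ruzsa's construction has no carries is $L((k-1)(L-1)+1)$. It
gives the slightly better bound
\begin{equation*}
\gamma(k,L)\leq\frac{\log\bigl(k-1-(k-2)/L\bigr)}{\log L}.
\end{equation*}
We do not know whether equality holds here. A related exact result is the
inequality of Gon\c{c}alves and Radchenko \cite{gr}. It implies that among the
sets $A\subset\{0,\dotsc,L-1\}^d$ with at least two elements, the whole cube
minimizes $\log\abs{(k-1)A}/\log\abs{A}$.

The error term in theorem~\ref{fixedk} is probably far from the truth. To
reduce it below $1/\log\log L$ by our method, one would need a replacement for
lemma~\ref{lemdigits} that is efficient for bases $q$ much larger than any
power of $\log L$.

\end{document}
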